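\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\title{Entropy numbers of embeddings on sets with tree-like structure
and of summation operators on trees: arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In \cite{V16} Vasil'eva studied an embedding operator $I$ of function
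spaces on a set with tree-like structure in a limiting case left open in
\cite{V17}. She proved that $e_n(I)\lesssim n^{1/q-1/p}$ for
$1<p<q<\infty$. Her theorem requires local constants of the critical
order, and a strengthened Poincar\'e inequality in which the layers of
the tree are summed in $l_q$. We obtain an estimate that needs neither
condition and holds for all $1\le p,q\le\infty$. For two-weighted
summation operators we go further: we find the order of $e_n$ for every
tree, every pair of weights and every $n$, with constants depending only
on $p$ and $q$.

All spaces are real, $\log=\log_2$, and $\log_+=\max\{\log,0\}$.

\begin{Def}
For a subset $K$ of a normed space, $\cH(K,\eps)$ is the logarithm of the
least number of closed balls of radius $\eps$ that cover $K$, and
$e_n(K)=\inf\{\eps:\cH(K,\eps)\le n-1\}$. For an operator, $\cH$ and
$e_n$ refer to the image of the unit ball.
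\end{Def}

Throughout, $s=\frac1p-\frac1q$. For integers $1\le m\le k$ we put
$$
\phi_m(k)=\min\Bigl\{1,\frac{\log(2k/m)}m\Bigr\}^s\quad(p<q),\qquad
\phi_m(k)=k^{-s}\quad(p\ge q).
$$
In both cases $\phi_m(m)=m^{-s}$.

\begin{trma}[Sch\"utt \cite{Sch}]\label{A}
For $p<q$, the number $e_m({\rm id}:l_p^k\to l_q^k)$ has order $\phi_m(k)$
if $m\le k$, and order $2^{-m/k}k^{-s}$ if $m\ge k$, with constants
depending on $p,q$.
\end{trma}

The entropy of Sobolev classes on a cube was estimated by Birman and
Solomyak \cite{BS}. For diagonal operators from $l_p$ to $l_q$ the order
of $e_n$ is known for every diagonal when $p=q$ \cite{GKS}. For $p\ne q$,
K\"uhn \cite{K05,K08}, Edmunds and Netrusov \cite{EN} and Fischer \cite{F}
found it under various regularity conditions. The expression
$\sup_{k\ge n}\sigma_k\phi_n(k)$, which is used below, occurs in
\cite[Theorem 3.3]{EN}.

Creutzig and Linde \cite{CL} studied weighted summation operators on a
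line. Lifshits \cite{L} and Lifshits and Linde \cite{LL1,LL2} studied
operators on trees that act from $l_1$ and are dual to ours with
$q=\infty$. They assumed that one weight is monotone and that certain
covering numbers of the tree have a prescribed growth, and they settled
the critical case. Vasil'eva \cite{V16,V17} treated trees of regular
growth with regular weights, and weighted Sobolev spaces on John domains.

Several ideas below come from earlier work. Subtrees with a large norm
modulo constants were counted by Evans, Harris and Lang \cite{EHL}, for
approximation numbers and $p=q$. Partitions adapted to a function go back
to \cite{BS}, and the rule separating heavy and light pieces is that of
\cite{L,LL2}. Bits are distributed among single vertices as in
\cite[Lemma 2.3]{EN}. The passage from families of subspaces to entropy
follows Temlyakov's version of Carl's inequality \cite{T}.

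The general upper estimate, Theorem \ref{main}, is proved in \S2. In \S3
we specialize it to the limiting case and obtain \cite[Theorem 1]{V16}
under weaker hypotheses. In \S4 we find the order of entropy numbers of
weighted Sobolev embeddings for $1<p<q<\infty$. One formula covers the
limiting cases of \cite{V16} with arbitrary slowly varying factors, and
further limiting cases not treated there. In \S5 we solve the problem for
summation operators (Theorem \ref{sum}) and show that Theorem \ref{main}
is sharp for each of them.

\section{Upper estimates for embeddings on sets with tree-like structure}

Trees are rooted and at most countable, and a tree is identified with its
vertex set. We write $\eta\le\xi$ if $\eta$ lies on the path from the root
to $\xi$. Order intervals are denoted by $[\eta,\xi]$ and $(\eta,\xi]$,
and $\cA_\xi=\{\xi'\in\cA:\xi'\ge\xi\}$. A \emph{subtree} is a nonempty
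connected set of vertices; its least vertex is its root. ``Deepest'' means
farthest from the root.

Let $1\le p,q\le\infty$, and let $\cA$ be a tree in which each vertex has
at most $c_1$ children. The following objects are given:
\begin{itemize}
\item the $l_q$-sum $Y$ of normed spaces $Y_\xi$, $\xi\in\cA$; for
$D\subset\cA$ we put $\|y\|_{Y(D)}=\|y\chi_D\|_Y$;
\item a linear space $X$ with seminorms $\|\cdot\|_\xi$, $\xi\in\cA$; we
put $\|f\|_{X(D)}=\|(\|f\|_\xi)_{\xi\in D}\|_{l_p}$ and require
$\|f\|_X:=\|f\|_{X(\cA)}<\infty$;
\item a bounded linear operator $I:X\to Y$;
\item a subspace $\cP\subset Y$ of dimension at most $r_0$, whose
$\xi$-th coordinates form the space $\cP_\xi\subset Y_\xi$.
\end{itemize}
In this section $C\ge1$ denotes constants that depend only on
$p,q,c_1,r_0$ and may change from line to line.

\begin{Def}
The \emph{Poincar\'e constant} $A(D)\in[0,\infty]$ of a subtree $D$ is the
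least constant in the inequality
$$
\inf_{P\in\cP}\|If-P\|_{Y(D)}\le A(D)\|f\|_{X(D)},\qquad f\in X.
$$
Let $\nu(t)$ be the least cardinality of a set of vertices that meets
every subtree with $A(D)>t$. Let $e_j(\xi)$ be the $j$-th entropy number
of $K_\xi=\{(If)_\xi:\|f\|_\xi\le1\}$ in $Y_\xi/\cP_\xi$, and let
$\kappa_\xi(t)=\sup\{j:j^se_j(\xi)>t\}$, where $\sup\varnothing=0$. Put
\begin{equation}\label{st}
M(t)=\nu(t)+\sum_{\xi\in\cA}\kappa_\xi(t),\quad
\sigma_k=\inf\{t>0:M(t)<k\},\quad
\tau_m=\sup_{k\ge m}\sigma_k\phi_m(k)
\end{equation}
for $k,m\in\N$, and $\tau_0=\|I\|$.
\end{Def}

The sequence $(\tau_m)_{m\ge1}$ is nonincreasing.

\begin{Trm}\label{main}
For every $\eps>0$,
\begin{equation}\label{H}
\cH(I,C\eps)\le C\sum_{m\ge0}\log_+\frac{\tau_m}{\eps}.
\end{equation}
Consequently, for all $\alpha>0$ and $n\in\N$,
\begin{equation}\label{carl}
n^\alpha e_n(I)\le C_\alpha\Bigl(\|I\|+\max_{1\le m\le n}m^\alpha\tau_m\Bigr),
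\end{equation}
where $C_\alpha$ depends also on $\alpha$.
\end{Trm}

The proof rests on the following approximation property.

\begin{Lem}\label{lib}
Let $m\in\N$ and $\tau_m<\eps$. There are at most $2^{Cm}$ subspaces of
$Y$, each of dimension at most $Cm$, such that every $If$ with
$\|f\|_X\le1$ is within $C\eps$ of one of them.
\end{Lem}

\begin{proof}
Put $t_j=\eps(m/j)^s$. In Steps 1--3 we assume $p<q$. For $1\le j\le m$
we have $\phi_m(2^{j-1}m)=(j/m)^s$, so $\sigma_{2^{j-1}m}<t_j$. Hence
there is a set $Z_j$ of fewer than $2^{j-1}m$ vertices that meets every
subtree with $A(D)>t_j$. Moreover,
\begin{equation}\label{kap}
\sum_\xi\kappa_\xi(t_1)<m.
\end{equation}

{\bf Step 1. A hierarchy of subtrees independent of $f$.}
Give $\cA$ the finitely supported measure with density
$\lambda=\sum_{j=1}^m4^{-j}\chi_{Z_j}$. Its mass is at most $m/2$. As long
as the remaining tree has mass at least $1/4$, take a deepest vertex $z$
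such that the remaining part of $\cA_z$ has mass at least $1/4$, mark $z$,
and delete this part. At most $2m$ vertices are marked, and each component
of their complement has mass less than $1/4$. The marked vertices and
these components partition $\cA$ into at most $Cm$ subtrees, which we call
the \emph{pieces of generation $1$}.

Let $D$ be a piece of generation $i$ with at least two vertices. Choose
$z\in D$ so that each component of $D\setminus\{z\}$ has mass at most
$\lambda(D)/2$. A deepest vertex with $\lambda(D\cap\cA_z)>\lambda(D)/2$
will do; if $\lambda(D)=0$, take the root of $D$. The set $\{z\}$ and
these components are the pieces of generation $i+1$ \emph{produced} by
$D$. There are at most $c_1+2$ of them. One-vertex pieces are not divided.

A piece $D$ of generation $i\le m$ with at least two vertices has mass
less than $2^{-i-1}\le4^{-\lceil i/2\rceil}$. It therefore misses
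$Z_{\lceil i/2\rceil}$, and
\begin{equation}\label{gen}
A(D)\le\eps(2m/i)^s.
\end{equation}

{\bf Step 2. A partition adapted to $f$.}
Let $\|f\|_X\le1$ and $\mu(D)=\|f\|_{X(D)}^p$. Call a piece $D$ of
generation $i$ \emph{heavy} if it has at least two vertices and
$\mu(D)>i/m$. Then $i<m$, and all earlier pieces containing $D$ are heavy.
The heavy pieces that produce no heavy piece are pairwise disjoint, so the
sum of their generations is at most $m$. Every heavy piece is one of these
or an ancestor of one. Hence there are at most $m$ heavy pieces.

List the pieces of generation $1$ and all pieces produced by heavy ones,
generation by generation in a fixed order. The list has at most $Cm$
entries. Its non-heavy entries form a partition $\cT_f$ of $\cA$. This
partition is determined by recording which entries are heavy, so there are
at most $2^{Cm}$ possibilities for $\cT_f$.

If $D\in\cT_f$ has at least two vertices and generation $i$, then $i\le m$
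and $\mu(D)\le i/m$. By \eqref{gen},
\begin{equation}\label{light}
\inf_{P\in\cP}\|If-P\|_{Y(D)}\le\eps(2m/i)^s\mu(D)^{s+1/q}
\le2\eps\,\mu(D)^{1/q}.
\end{equation}

{\bf Step 3. One-vertex pieces.}
For every $\xi$ and every $j>\kappa_\xi(t_1)$, fix $2^{j-1}$ points of
$Y_\xi$ that form a $2t_1j^{-s}$-net for $K_\xi$ modulo $\cP_\xi$. For
$\{\xi\}\in\cT_f$ put
$$
j_\xi=\kappa_\xi(t_1)+\lfloor m\mu(\{\xi\})\rfloor+1.
$$
By homogeneity, the net with $j=j_\xi$ contains a point $y_\xi$ such that
\begin{equation}\label{one}
\dist\bigl((If)_\xi,\ \cP_\xi+\R y_\xi\bigr)
\le2t_1j_\xi^{-s}\|f\|_\xi\le2\eps\,\mu(\{\xi\})^{1/q}.
\end{equation}
(If $\|f\|_\xi=0$, then $(If)_\xi\in\cP_\xi$, because $K_\xi$ is bounded
modulo $\cP_\xi$.) By \eqref{kap}, $\sum j_\xi\le Cm$. So, given $\cT_f$,
there are at most $2^{Cm}$ choices of the numbers $j_\xi$ and then at most
$2^{Cm}$ choices of the points $y_\xi$. The spaces $\cP\chi_D$,
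$D\in\cT_f$, and the points $y_\xi$ span a subspace of dimension at most
$Cm$. Summing \eqref{light} and \eqref{one} in $l_q$, we see that $If$ is
within $2\eps$ of it.

{\bf Step 4. The case $p\ge q$.}
Again $\sigma_m<t_1$, so $Z_1$ exists and \eqref{kap} holds. Partition
$\cA$ into the vertices of $Z_1$ and the components of its complement. Put
$j_D=\kappa_\xi(t_1)+1$ if $D=\{\xi\}$, and $j_D=1$ otherwise. Then
$\sum j_D\le Cm$. Approximate as above. The error on $D$ is at most
$2t_1j_D^{-s}\|f\|_{X(D)}$, and by H\"older's inequality the total error
is at most $2t_1(\sum j_D)^{-s}\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\eps\le\|I\|$, and suppose that $m=\#\{i\ge0:\tau_i\ge\eps\}$ is
finite. Then $\tau_m<\eps$. Let $\rho=C\eps$ be the error in Lemma
\ref{lib}. The points $If$, $\|f\|_X\le1$, in a ball of radius $6\rho$ are
within $\rho$ of the parts of our subspaces that lie in the concentric
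ball of radius $7\rho$. By comparison of volumes, each such part is
covered by $15^{Cm}$ balls of radius $2\rho$. Hence
$\cH(I,3\rho)\le\cH(I,6\rho)+Cm$. We apply this with $\eps,2\eps,4\eps,\dots$
until $\|I\|$ is exceeded, and get
$$
\cH(I,C\eps)\le C\sum_{l\ge0}\#\{i\ge0:\tau_i\ge2^l\eps\}
\le C\sum_{i\ge0}\log_+\frac{2\tau_i}{\eps}.
$$
The resulting bound is trivial if $m=\infty$ or $\eps>\|I\|$. Replacing
$\eps$ by $2\eps$ gives \eqref{H}.

Let $B$ be the bracket in \eqref{carl}, and let $1\le l\le n$. For
$\eps=Bl^{-\alpha}$ the sum in \eqref{H} is at most
$\alpha\log l+\alpha\sum_{m\le l}\log(l/m)\le3\alpha l$. For large $n$ we
choose $l\asymp n$ with $3C\alpha l\le n-1$. For the remaining $n$ we use
$e_n(I)\le\|I\|$.
\end{proof}

\section{The limiting case}

\begin{Cor}\label{crit}
Let $1\le p<q\le\infty$, $c\ge1$, $\delta>0$. Let
$\omega:[1,\infty)\to(0,\infty)$ be nonincreasing, with
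$\omega(x)\le c\,\omega(2x)$ and $\|I\|\le c\,\omega(1)$. Suppose that the
vertices carry labels $l(\xi)\ge1$ such that
\begin{enumerate}
\item[\rm(a)] for each $x\ge1$, at most $2^{cx}$ vertices have $l(\xi)\le x$;
\item[\rm(b)] $A(D)\le c\,\omega(l(\xi))$ for every subtree $D$ with root $\xi$;
\item[\rm(c)] $e_j(\xi)\le c\,\omega(l(\xi))\,j^{-s-\delta}$ for all $\xi$ and $j$.
\end{enumerate}
Then, with a constant depending on $p,q,c_1,r_0,c,\delta$,
$$
e_n(I)\lesssim G(n):=n^{-s}\sup_{\log2n\le x\le n}x^s\omega(x).
$$
\end{Cor}

\begin{proof}
Take $t=c\,\omega(x)$. The vertices with $l(\xi)\le x$ meet every subtree
with $A(D)>t$. Only these vertices can have $\kappa_\xi(t)>0$, and
$\kappa_\xi(t)\le(\omega(1)/\omega(x))^{1/\delta}\le(2x)^C$. Thus
$M(t)\le2^{Cx}$. Since also $\sigma_1\le c\,\omega(1)$, we get
$\sigma_k\lesssim\omega(\log2k)$. For $k\ge m$ and $x=\min\{\log2k,m\}$ we
have $\phi_m(k)\le(x/m)^s$. Therefore $\tau_m\lesssim G(m)$.

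Let $m\le n$ and $\log2m\le x\le m$. The number $x'=\max\{x,\log2n\}$ lies
in $[\log2n,n]$, and $x'/x\le2n/m$. Hence
$G(m)\lesssim(n/m)^\alpha G(n)$ with $\alpha=s+\log c$. Now apply
\eqref{carl}.
\end{proof}

We compare this with \cite{V16}. There a measure space is divided into
sets $\hat F(\xi)$, $\xi\in\cA$. For every measurable set $E$ there are
spaces $X_p(E)$, $Y_q(E)$, whose (semi)norms add in $l_p$ and $l_q$ over
disjoint sets. We take $Y_\xi=Y_q(\hat F(\xi))$ and
$\|f\|_\xi=\|f\|_{X_p(\hat F(\xi))}$. Passing to the full $l_q$-sum
changes entropy numbers by a factor of at most $2$. Condition (c) is
provided by the following standard lemma.

\begin{Lem}\label{loc}
Let $p<q$ and $A(\{\xi\})\le cb$. Suppose that for each $m\ge0$ there is a
partition $T_m$ of $\hat F(\xi)$ into at most $c2^m$ sets, each
overlapping at most $c$ sets of $T_{m\pm1}$. Suppose also that for
$E\in T_m$ there is a linear operator $P_E$ with values in $\cP|_E$ and
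$\|f-P_Ef\|_{Y_q(E)}\le b2^{-\delta m}\|f\|_{X_p(E)}$. Then
$e_j(\xi)\lesssim bj^{-s-\delta}$.
\end{Lem}

\begin{proof}
Put $P_mf=\sum_{E\in T_m}\chi_EP_Ef$ and $\Delta_m=P_m-P_{m-1}$. On
$\hat F(\xi)$ we have $f=P_0f+\sum_{m\ge1}\Delta_mf$. Modulo $\cP_\xi$, the
operator $P_0$ has bounded rank and norm $\lesssim b$, so its entropy
numbers decay exponentially.

The function $\Delta_mf$ agrees with an element of $\cP$ on each of the
$\lesssim2^m$ sets $E\cap E'$, $E\in T_m$, $E'\in T_{m-1}$. The $l_p$-norm
of its $Y_q$-norms on these sets is $\lesssim b2^{-\delta m}\|f\|_\xi$.
Using Auerbach bases in the spaces $\cP|_{E\cap E'}$, we factor $\Delta_m$
through ${\rm id}:l_p^{N_m}\to l_q^{N_m}$, $N_m\asymp2^m$, with constant
$\lesssim b2^{-\delta m}$. Put $\eta=\min\{1,\delta\}/2$ and
$k_m=\lceil j2^{-\eta|m-\log j|}\rceil$. Then $\sum(k_m-1)\lesssim j$.
Theorem \ref{A} gives
$e_{k_m}(\Delta_m)\lesssim bj^{-s-\delta}2^{-\eta'|m-\log j|}$ for some
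$\eta'>0$. It remains to add these estimates.
\end{proof}

In \cite{V16} the tree is divided into subtrees $\cA_{t,i}$ arranged in
layers indexed by $t$. Give the $t$-th layer the label $2^t$, and let
$\omega(x)=x^{-s}$. Assumption 3 of \cite{V16} gives (a). Assumption 1 is
the inequality
$$
\|f-P_\xi f\|_{Y(D)}^q\le c\sum_{t,i}2^{(1-q/p)t}\|f\|_{X(D\cap\cA_{t,i})}^q
$$
for subtrees $D$ with root $\xi$, and it implies (b). Assumption 2 gives
(c), by Lemma \ref{loc}. So Corollary \ref{crit} contains
\cite[Theorem 1]{V16}, with Assumption 1 replaced by the ordinary
Poincar\'e inequality (b), and with $p=1$ and $q=\infty$ allowed.

Call a positive, locally absolutely continuous function $\rho$
\emph{slowly varying} if $x\rho'(x)/\rho(x)\to0$ as $x\to\infty$. For
$\omega(x)\asymp x^{-s}\rho(x)$ Corollary \ref{crit} gives
\begin{equation}\label{rho}
e_n(I)\lesssim n^{-s}\max_{\log2n\le x\le n}\rho(x).
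\end{equation}
The next section shows that this order is attained for every such $\rho$.

\section{Entropy numbers of weighted Sobolev embeddings}

Let $\Omega\subset\R^d$ be a bounded John domain. This means that for some
$a>0$ every $x\in\Omega$ is joined to a fixed point by a curve $\gamma_x$,
parametrized by arc length from $x$, with $B(\gamma_x(t),at)\subset\Omega$.
We assume ${\rm diam}\,\Omega\le1/2$. Let $\Gamma\subset\partial\Omega$ be
an $h$-set, that is, the compact support of a measure which gives mass
$\asymp h(t)$ to each ball $B(x,t)$, $x\in\Gamma$, $t\le1$. Here $h$ is
positive and nondecreasing, and near zero
$$
h(t)=t^\theta|\log t|^\gamma\rho_h(|\log t|),\qquad0\le\theta<d.
$$
The weights are $g=\varphi_g(\dist(\cdot,\Gamma))$ and
$v=\varphi_v(\dist(\cdot,\Gamma))$, where
$$
\varphi_g(t)=t^{-\beta_g}|\log t|^{-\alpha_g}\rho_g(|\log t|),\qquad
\varphi_v(t)=t^{-\beta_v}|\log t|^{-\alpha_v}\rho_v(|\log t|),
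$$
and $\rho_h,\rho_g,\rho_v$ are slowly varying. Put
$\beta=\beta_g+\beta_v$, $\alpha=\alpha_g+\alpha_v$, $\rho=\rho_g\rho_v$.
Let $1<p<q<\infty$, $r\in\N$ and $\delta=r-ds>0$. As in \cite{V16}, we
assume one of the following conditions, which also define $\alpha_0$:
\begin{gather*}
\beta_v<\tfrac{d-\theta}q,\quad\alpha_0=\alpha;\\
\theta>0,\quad\beta_v=\tfrac{d-\theta}q,\quad\alpha_v>\tfrac{1-\gamma}q,
\quad\alpha_0=\alpha-\tfrac1q.
\end{gather*}
For $j\in\N$ put
$$
n_j=1/h(2^{-j}),\qquad b_j=2^{(\beta-\delta)j}j^{-\alpha}\rho(j),\qquad
a_j=j^{\alpha-\alpha_0}b_j,
$$
and suppose that $a_j\to0$. Define
$$
M_*(t)=\sum_{a_j>t}n_j+\sum_{b_j>t}n_j\Bigl(\frac{b_j}t\Bigr)^{d/\delta},
\qquad\sigma_k^*=\inf\{t>0:M_*(t)<k\}.
$$

Let $\|f\|_{q,v}=\|fv\|_{L_q(\Omega)}$, and let $P$ be a bounded projection
of $L_{q,v}(\Omega)$ onto the space $\cP$ of polynomials of degree less
than $r$. The proof below shows that $f\in L_{q,v}(\Omega)$ whenever
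$\nabla^rf/g\in L_p(\Omega)$. Let $X$ consist of such $f$ with $Pf=0$,
normed by $\|\nabla^rf/g\|_{L_p(\Omega)}$, and let
$I:X\to L_{q,v}(\Omega)$ be the embedding. In this section the constants
depend on all these data, but not on $n$.

\begin{Trm}\label{sob}
We have $e_n(I)\asymp\tau_n^*:=\sup_{k\ge n}\sigma_k^*\phi_n(k)$.
\end{Trm}

We use two known results. For a related construction of trees of Whitney
cubes see \cite{V13}.

\begin{trma}[{\cite[Lemma 4.3]{LG}, \cite[Proposition 2.1]{LO}}]\label{B}
The Whitney cubes of a bounded John domain can be arranged in a tree $\cA$
so that adjacent vertices are touching cubes and, for some $K$, we have
$Q\subset KQ'$ whenever $Q'\le Q$.
\end{trma}

\begin{trma}[{\cite[Theorem 1]{V15}}]\label{C}
Let $1<p<q<\infty$, and let $u,w\ge0$ be weights on a tree $T$ with root
$\xi_0$. The operator
$x\mapsto\bigl(w(\xi)\sum_{\eta\le\xi}u(\eta)x(\eta)\bigr)_\xi$ from
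$l_p(T)$ to $l_q(T)$ has norm of order
$\sup_\xi\|u\|_{l_{p'}([\xi_0,\xi])}\|w\|_{l_q(T_\xi)}$, with constants
depending on $p,q$.
\end{trma}

\begin{proof}[Proof of Theorem \ref{sob}]
{\bf Step 1. Preliminary estimates.}
Let $M_1,M_2$ be the two sums in $M_*$. Clearly
$M_2(t/L)\ge L^{d/\delta}M_2(t)$ for $L\ge1$. If $\alpha_0=\alpha$, then
$M_1\le M_2$. Otherwise $\theta>0$, the numbers $n_j$ grow geometrically,
and $M_1(t)\asymp n_J$ with $J=J(t)=\max\{j:a_j>t\}$. Since
$a_{j+1}\asymp a_j$, in both cases there is $L$ such that
\begin{equation}\label{dbl}
M_*(t/L)\ge2M_*(t).\qquad\text{Hence}\quad
\sigma_k^*\lesssim\sigma_{2k}^*,\quad\tau_n^*\lesssim\tau_{2n}^*.
\end{equation}

Let $x\in\Gamma$ and $i\ge j$. A maximal $2^{-i}$-separated subset of
$\Gamma\cap B(x,2^{-j})$ has $\asymp n_i/n_j$ points. By the John
condition, a ball of radius $t\le1$ centered on $\partial\Omega$ contains a
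ball of radius $\gtrsim t$ lying in $\Omega$. Therefore:
\begin{itemize}
\item[(i)] the points of $B(x,2^{-j})$ within $2^{-i}$ of $\Gamma$ form a
set of measure $\lesssim2^{-id}n_i/n_j$;
\item[(ii)] $\Omega\cap B(x,2^{-j})$ contains $\gtrsim n_i/n_j$ disjoint
cubes whose side and distance to $\Gamma$ are $\asymp2^{-i}$.
\end{itemize}
Summing over $i\ge j$, we obtain
\begin{equation}\label{Vj}
\|v\|_{L_q(\Omega\cap B(x,2^{-j}))}\asymp
V_j:=\varphi_v(2^{-j})2^{-jd/q}j^{\alpha-\alpha_0}.
\end{equation}
The sequence $V_j$ decays geometrically, because $\beta_v<d/q$.

{\bf Step 2. The upper estimate.}
Let $\cA$ be the tree of Theorem \ref{B}; its degrees are bounded. Let
$\ell(Q)$ be the side of $Q$, and let $Q^*=\frac98Q$. Put
$Y_Q=L_{q,v}(Q)$ and $\|f\|_Q=\|\nabla^rf/g\|_{L_p(Q^*)}$. The cubes $Q^*$
have bounded overlap, so we get an equivalent norm on $X$. Define
$j=j(Q)$ by $2^{-j-1}<\dist(Q,\Gamma)\le2^{-j}$, and put
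$$
\epsilon(Q)=2^j\ell(Q),\quad u(Q)=\varphi_g(2^{-j})\ell(Q)^{r-d/p},\quad
w(Q)=\varphi_v(2^{-j})\ell(Q)^{d/q}.
$$
Then $\epsilon(Q)\lesssim1$ and $u(Q)w(Q)=b_j\epsilon(Q)^\delta$. By (i),
\begin{equation}\label{vol}
\sum_{j(Q)=j}\epsilon(Q)^d\lesssim n_j.
\end{equation}
The weights are constant on $Q^*$ up to bounded factors. The estimate of
order $i^{-r/d}$ for the entropy numbers of the Sobolev class on a cube
\cite{BS} gives $i^se_i(Q)\lesssim u(Q)w(Q)i^{-\delta/d}$.

Let $P_Q\in\cP$ be a best approximation of $f$ in $L_q(Q^*)$. The
Poincar\'e--Sobolev inequality gives
$\|f-P_Q\|_{L_q(Q^*)}\lesssim\ell(Q)^{d/q}u(Q)\|f\|_Q$. If $Q''$ is the
parent of $Q'$, then $Q'^*\cap Q''^*$ contains a cube of side
$\asymp\ell(Q')$. By the equivalence of norms on $\cP$,
$$
\|P_{Q'}-P_{Q''}\|_{L_\infty(KQ')}\lesssim u(Q')\|f\|_{Q'}+u(Q'')\|f\|_{Q''}.
$$
Hence, for $Q_0\le Q$,
\begin{equation}\label{chain}
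\|f-P_{Q_0}\|_{L_{q,v}(Q)}\lesssim w(Q)\sum_{Q'\in[Q_0,Q]}u(Q')\|f\|_{Q'}.
\end{equation}

Call $Q$ \emph{far} if $\epsilon(Q)<\epsilon_0$, and \emph{near} otherwise.
Here $\epsilon_0$ is so small that $\dist(\cdot,\Gamma)\asymp2^{-j(Q)}$ on
$KQ$ for far cubes. Put $a(Q)=u(Q)w(Q)$ for far cubes and $a(Q)=a_{j(Q)}$
for near ones. We claim that for some $\eta>0$
\begin{equation}\label{dec}
u(Q')\|w\|_{l_q(\cA_Q)}\lesssim a(Q')\bigl(\ell(Q)/\ell(Q')\bigr)^\eta,
\qquad Q'\le Q.
\end{equation}
All cubes of $\cA_Q$ lie in $KQ\cap KQ'$. If $Q'$ is far, this gives
$\|w\|_{l_q(\cA_Q)}\lesssim\varphi_v(2^{-j(Q')})\ell(Q)^{d/q}$. If $Q'$ is
near, we use $\|w\|_{l_q(\cA_Q)}\lesssim\epsilon(Q)^{d/q}V_{j(Q)}$, which
holds for near $Q$ by \eqref{Vj} and for far $Q$ as in the first case.
Since $j(Q)\ge j(Q')-C$, the geometric decay of $V_j$ and the relation
$u(Q')V_{j(Q')}\asymp a(Q')$ give \eqref{dec}.

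The cubes $Q'\le Q$ satisfy $Q\subset KQ'$. So their sides are at least
$\ell(Q)/K$, and there are boundedly many of each size. From
\eqref{chain}, \eqref{dec} and Theorem \ref{C} we get
$A(D)\lesssim\sup_{Q\in D}a(Q)$ for every subtree $D$. In particular, $I$
is bounded. By \eqref{vol},
$$
M(Ct)\le\#\{Q:a(Q)>t\}+\sum_{u(Q)w(Q)>t}\Bigl(\frac{u(Q)w(Q)}t\Bigr)^{d/\delta}
\lesssim M_*(t/C).
$$
Now \eqref{dbl} gives $\sigma_k\lesssim\sigma_k^*$, and \eqref{carl} gives
$e_n(I)\lesssim\tau_n^*$.

{\bf Step 3. The lower estimate.}
For small $t$ we construct $\gtrsim M_*(t)$ smooth functions with disjoint
supports such that $\|f\|_{q,v}\gtrsim t\|\nabla^rf/g\|_{L_p}$.

For each $j$ with $b_j>t$, (ii) provides $\gtrsim n_j$ cubes of side
$\asymp2^{-j}$ at distance $\asymp2^{-j}$ from $\Gamma$. Keep the $j$ from
the residue class, modulo a large constant, that contributes most to
$M_2(t)$. The cubes are then disjoint. Divide each of them into
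$\lceil(b_j/t)^{1/\delta}\rceil^d$ equal cubes, and place a rescaled bump
function in each. This gives $\gtrsim M_2(t)$ functions as required.

This suffices if $\alpha_0=\alpha$. It also suffices if $\beta\le0$,
because then $\theta<d$ gives $M_1(t)\lesssim t^{-d/\delta}\lesssim M_2(t)$.
In the remaining case $M_1(t)\asymp n_J$ and
$p\beta_g+d-\theta=p(\beta+(d-\theta)s)>0$. Take $\gtrsim n_J$ disjoint
balls $B(x,2^{1-J})$, $x\in\Gamma$, and in each a rescaled bump function
equal to $1$ on $B(x,2^{-J})$. By (i), summing a geometric series,
$\|\nabla^rf/g\|_{L_p}\lesssim2^{J(r-d/p)}/\varphi_g(2^{-J})$. By
\eqref{Vj}, $\|f\|_{q,v}\gtrsim V_J$. The ratio is $\gtrsim a_J>t$. We use
the larger of the two families.

By \eqref{dbl}, for each $k$ there are $k$ functions $f_i$ with disjoint
supports, $\|\nabla^rf_i/g\|_{L_p}\le1$ and $\|f_i\|_{q,v}=c\sigma_k^*$.
The set $\{\sum z_if_i:\|z\|_{l_p^k}\le1\}$ is bounded in $L_{q,v}$
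uniformly in $k$. Write its elements as $(f-Pf)+Pf$. Theorem \ref{A} gives,
for $k\ge2n$,
$$
\sigma_k^*\phi_{2n}(k)\lesssim e_n(I)+2^{-n/\dim\cP}.
$$
By \eqref{dbl}, $\tau_n^*$ decays at most polynomially. Hence
$e_n(I)\gtrsim\tau_n^*$ for large $n$, and by monotonicity for all $n$.
\end{proof}

\begin{Cor}\label{sobc}
\begin{enumerate}
\item If $\theta>0$, $\beta=\delta$ and $\alpha_0=s$, then
$$e_n(I)\asymp n^{-s}\max_{\log2n\le x\le n}\rho(x).$$
\item If $\theta=0$, $\beta=\delta$, $\alpha=0$ and
$\rho(y)\asymp(\log2y)^{-s}\rho_1(\log2y)$ with $\rho_1$ slowly varying,
then the same formula holds with $\rho_1$ in place of $\rho$.
\item Let $\theta>0$ and $\frac{\delta-\beta}\theta=\frac\delta d$. Put
$\psi(x)=x^{-\gamma-\alpha d/\delta}\rho(x)^{d/\delta}/\rho_h(x)$ and
$\Lambda(x)=x^{(\alpha-\alpha_0)d/\delta}\psi(x)+\sum_{1\le j\le x}\psi(j)$.
Then $$e_n(I)\asymp n^{-r/d}\Lambda(\log2n)^{\delta/d}.$$
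\end{enumerate}
\end{Cor}

\begin{proof}
In case 1 we have $\log M_*(t)\asymp J(t)$ for small $t$, so
$\sigma_k^*\asymp(\log2k)^{-s}\rho(\log2k)$. The upper estimate for
$\tau_n^*$ follows as in Corollary \ref{crit}. For the lower one take
$k=2^{\lceil x\rceil}n$. In case 2 we have $1\lesssim n_j\lesssim j^C$, so
$M_*(t/C)\gtrsim J(t)$ and $M_*(t)\lesssim J(t)^C$. This gives the same
order of $\sigma_k^*$, with $\rho_1$. In case 3 we have
$n_jb_j^{d/\delta}\asymp\psi(j)$, so
$M_*(t)\asymp t^{-d/\delta}\Lambda(\log\frac1t)$ for small $t$. Hence
$\sigma_k^*\asymp(\Lambda(\log2k)/k)^{\delta/d}$ and
$\tau_n^*\asymp n^{-s}\sigma_n^*$.
\end{proof}

For constant $\rho$ and $\rho_1$, cases 1 and 2 are Theorems 2 and 3 of
\cite{V16}. Case 3 is excluded in the preprint version of \cite{V17} and
is not considered in \cite{V16}.

\section{Entropy numbers of two-weighted summation operators on an arbitrary tree}

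Let $1\le p,q\le\infty$, let $T$ be a tree, and let $u,w:T\to[0,\infty)$.
Put
$$
F_x(\xi)=\sum_{\eta\le\xi}u(\eta)x(\eta),\qquad Sx=wF_x,
$$
and suppose that $S:l_p(T)\to l_q(T)$ is bounded. If a vertex has more
than two children, attach to it a path of new vertices with $u=w=0$ and
hang the $i$-th child on the $i$-th new vertex. This only adds zero rows
and columns to $S$. So, without loss of generality, \emph{each vertex has
at most two children}.

For a finite subtree $D$, let $S_D$ be the summation operator on $D$, and
let
$$
A(D)=\sup_{\|x\|_{l_p(D)}\le1}\ \inf_{c\in\R}\|S_Dx-cw\|_{l_q(D)}.
$$
Taking suprema over families of $k$ pairwise disjoint finite subtrees
$D_1,\dots,D_k$, with $\sup\varnothing=0$, we put
$$
\sigma_k=\sup\min_{i\le k}A(D_i),\qquad
\Pi_k=\sup\prod_{i=1}^k\|S_{D_i}\|.
$$
As before, $\tau_m=\sup_{k\ge m}\sigma_k\phi_m(k)$.

\begin{Trm}\label{sum}
For every $n\in\N$,
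\begin{equation}\label{form}
e_n(S)\asymp\min_{1\le m\le n}\max\Bigl\{\tau_m,\
\sup_{k\ge1}2^{-(n-m)/k}\,k^{-s}\,\Pi_k^{1/k}\Bigr\},
\end{equation}
with constants depending only on $p$ and $q$.
\end{Trm}

It suffices to consider finite trees. Indeed, exhaust $T$ by finite
subtrees $T^N$ containing the root. The right-hand side of \eqref{form}
for $T^N$ increases to that for $T$, and $e_n(S_{T^N})\le e_n(S)$.
Conversely, suppose $e_n(S_{T^N})<\eps$ for all $N$. Along a subsequence
the $2^{n-1}$ centers, chosen bounded, converge coordinatewise. By Fatou's
lemma their limits form an $\eps$-net, so $e_n(S)\le\eps$.

From now on $T$ is finite, and $C$ depends only on $p,q$. We are in the
setting of \S2, with $X=l_p(T)$, $Y=l_q(T)$, $\cP=\R w$ and
$\kappa_\xi=0$. The two definitions of $A(D)$ agree, and $A(D)$ increases
with $D$. The two definitions of $\sigma_k$ also agree. Indeed, in any
family of subtrees, the member with the deepest root meets only members
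containing that root. By induction, the largest number of disjoint members
equals the least number of vertices meeting all members.

Write $U(E)=\|u\|_{l_{p'}(E)}$, $W(E)=\|w\|_{l_q(E)}$,
$\cH(\eps)=\cH(S,\eps)$, and
$$
V(\eps)=\log\max_{k\ge0}\frac{\Pi_k}{(k^s\eps)^k},\qquad
m(\eps)=\min\{m\ge1:\tau_m\le\eps\},
$$
where the term with $k=0$ is $1$. An \emph{exit} of a subtree is a vertex
outside it whose parent lies in it.

\begin{Lem}\label{L3}
We have $V(C\eps)\le\cH(\eps)$ and $\tau_1\le\|S\|$.
\end{Lem}

\begin{proof}
Order disjoint subtrees $D_1,\dots,D_k$ by the depth of their roots. Take
nonnegative unit vectors $x_i\in l_p(D_i)$, $\psi_i\in l_{q'}(D_i)$ with
$\psi_i(Sx_i)=\|S_{D_i}\|$. For $j<i$ the function $Sx_i$ vanishes on
$D_j$. So the matrix $(\psi_j(Sx_i))$ is triangular, with determinant
$\prod\|S_{D_i}\|$. It is obtained from $S$ by composition with
contractions $l_p^k\to l_p(T)$ and $l_q(T)\to l_q^k$. The volume of the
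unit ball $B_p^k$ satisfies $(\vol B_p^k)^{1/k}\asymp k^{-1/p}$. Comparing
volumes, we get $2^{\cH(\eps)}\ge\prod\|S_{D_i}\|\,(Ck^s\eps)^{-k}$.

For $p\le q$ the second assertion is clear. For $p>q$, apply $S$ to
$k^{-1/p}\sum x_i$. By positivity, $\|S\|\ge k^{-s}\min_i\|S_{D_i}\|$, and
$\|S_{D_i}\|\ge A(D_i)$.
\end{proof}

\begin{Lem}\label{L4}
For every $B\ge1$ there is $L=L(B,p,q)\ge2$ such that
$$
\cH(\eps/L)\ge\cH(\eps)+B\,m(\eps)\qquad\text{for }0<\eps<\|S\|.
$$
\end{Lem}

\begin{proof}
Let $K$ be the image of the unit ball. It suffices to find a set
$G\subset K$ whose elements have norms at most $\eps$ and mutual distances
at least $\eps/C$, with $\log\#G\ge m(\eps)/C$. Indeed, let $\{y_i\}$ be a
maximal subset of $K$ with mutual distances greater than $\eps$. It has at
least $2^{\cH(\eps)}$ points. The points $y_i/2+g/8$, $g\in G$, belong to
$K$ and are $\eps/C$-separated. Hence
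$\cH(\eps/C)\ge\cH(\eps)+m(\eps)/C$, and we iterate this inequality.

If $m(\eps)=1$, take $G=\{0,y\}$ with $y\in K$, $\|y\|=\eps$. Otherwise put
$m=m(\eps)-1$. Since $\tau_m>\eps$, for some $k\ge m$ there are $k$
disjoint subtrees with $A(D)>t:=\eps/\phi_m(k)$.

{\bf Step 1. Vectors with disjoint images.}
Enlarge these subtrees to a partition of $T$ into $k$ subtrees. They are
the nodes of a quotient tree. In each $D$ choose a unit vector $x_D$ such
that the distance from $Sx_D$ to $\R w$ in $l_q(D)$ exceeds $t$. If $D$ is
a leaf of the quotient tree, then $Sx_D$ is supported in $D$ and has norm
greater than $t$.

Next, let $D'$ be the only child of $D$, and let $D'$ have exactly one
exit $\zeta$. Choose a unit vector $x=\alpha x_D+\alpha'x_{D'}$ with
$F_x(\zeta)=0$. Then $Sx$ is supported in $D\cup D'$. Modulo $\R w$, it
equals $\alpha Sx_D$ on $D$ and $\alpha'Sx_{D'}$ on $D'$. Hence
$\|Sx\|\ge t\max\{|\alpha|,|\alpha'|\}\ge t/2$.

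If the quotient tree has $l$ leaves, then fewer than $l$ nodes have
several children. The other non-leaf nodes form fewer than $2l$ chains, so
they contain at least $(k-4l)/2$ disjoint pairs $(D,D')$ as above. After
rescaling we obtain $k'\ge\max\{l,k/2-l\}\ge k/4$ vectors $x_i$ such that
$\|x_i\|\le1$ and $\|Sx_i\|=t/2$. The $x_i$ have disjoint supports, and so
do the $Sx_i$.

{\bf Step 2. A code.}
Put $h=k'$ if $p\ge q$, and $h=\min\{k',\lceil m/\log(2k/m)\rceil\}$ if
$p<q$. Let $Q=\lfloor k'/h\rfloor$. In both cases
$$
h^{-s}\asymp\phi_m(k),\qquad h\log(Q+1)\gtrsim m.
$$
For $p<q$ the second relation holds because $h\le m$, so that
$Q+1\ge\max\{2,k/4m\}$. Form $h$ disjoint groups of $Q$ vectors $x_i$. A
word of length $h$ over $Q+1$ symbols selects one vector, or none, from
each group. Assign to the word the sum of the selected vectors times
$h^{-1/p}$, which is a vector of norm at most $1$.

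A Hamming ball of radius $h/16$ contains at most $(Q+1)^{h/2}$ words. So a
greedy choice gives at least $(Q+1)^{h/2}$ words at mutual distances at
least $h/16$. The images of their vectors have norms at most $th^{-s}/2$
and mutual distances at least $th^{-s}/32$. Since $th^{-s}\asymp\eps$,
multiplying them by a small constant gives $G$.
\end{proof}

\begin{Lem}\label{L5}
We have $\cH(C\eps)\le V(\eps)+Cm(\eps)$.
\end{Lem}

\begin{proof}
Put $m=m(\eps)$ and $t=\eps m^s$. Then $\sigma_m\le t$.

{\bf Step 1. Splitting the operator.}
Fewer than $m$ vertices meet all subtrees with $A(D)>t$. Add the root, and
close this set under taking deepest common ancestors. The resulting set
$Z_1$ has at most $2m$ vertices. These vertices and the components of
$T\setminus Z_1$ partition $T$ into at most $6m$ \emph{pieces} $E$, with
$A(E)\le t$. Each component has at most one exit, since the deepest common
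ancestor of two exits would belong both to the component and to $Z_1$.

Let $c_E$ be a deepest vertex $c\in E$ with $W(E\cap T_c)\ge W(E)/2$. We
claim that
\begin{equation}\label{blk}
\|w(F_x-F_x(c_E))\|_{l_q(E)}\le9t\|x\|_{l_p(E)}.
\end{equation}
The set $E\setminus\{c_E\}$ has at most three components $B$, and each
satisfies $W(E\setminus B)\ge W(E)/2$. On $E$ the function
$g=(F_x-F_x(c_E))\chi_B$ differs by a constant from $F_{x'}$, where $x'$ is
a restriction of $x|_E$. So $\|w(g-a)\|_{l_q(E)}\le t\|x\|_{l_p(E)}$ for
some $a\in\R$. As $g=0$ on $E\setminus B$, we get
$|a|W(E)\le2t\|x\|_{l_p(E)}$, and hence
$\|wg\|_{l_q(E)}\le3t\|x\|_{l_p(E)}$. This proves \eqref{blk}.

Define $Rx=wF_x(c_E)$ on each piece $E$, and put $S'=S-R$. The operator
$S'$ is block diagonal, and its blocks have norm at most $9t$.

{\bf Step 2. The operator $S'$.}
We show that $\cH(S',C\eps)\le Cm$. For $p\ge q$, H\"older's inequality
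gives $\|S'\|\le9t(6m)^{-s}\le C\eps$.

Let $p<q$. Form a new tree on the vertices of $T$ by keeping the edges
inside the pieces and joining the vertices $c_E$ in a path. Its degrees are
at most $5$. We apply Theorem \ref{main} to $S'$ on this tree, with
$\cP=\R w$, and mark the corresponding quantities by primes.

A subtree $D$ that avoids all $c_E$ lies in one piece, and
$A'(D)=A(D)\le t$. For any other subtree, each nonempty $D\cap E$ is
connected and contains $c_E$. On it $S'x$ depends only on $x|_{D\cap E}$.
By \eqref{blk} and $p<q$, we get $A'(D)\le9t$. Thus $\sigma_k'\le9t$ for
all $k$. Also $\nu'\le\nu+6m$, so $\sigma_k'\le\sigma_{k-6m}$ for $k>6m$.
Using the first bound for $k\le12m$ and the second for $k>12m$, we obtain
$\tau_m'\le C\eps$.

For $j\le m\le k$ we have $\phi_j(k)\le2(m/j)^2\phi_m(k)$. Together with
$\sigma_k'\le9t$, this gives $\tau_j'\le C(m/j)^2\eps$ for $1\le j\le m$.
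Finally, $\|S'\|\le9m\eps$. Now \eqref{H} gives the claim.

{\bf Step 3. Reduction of $R$ to minors.}
Let $Z\supset Z_1$ be the closure of $\{c_E\}$ under taking deepest common
ancestors. It has at most $N=12m$ vertices. For $z\in Z$ let $z^*$ be its
nearest proper ancestor in $Z$, and let $J_z=(z^*,z]$; for the root let
$J_z=\{z\}$. The paths $J_z$ are pairwise disjoint. Put $U_z=U(J_z)$. Put
$W_z=W(E)$ if $z=c_E$, and $W_z=0$ for the other $z\in Z$.

By H\"older's inequality, $F_x(z')=\sum_{z\in Z,\,z\le z'}U_za_z$ for
$z'\in Z$, where $\|a\|_p\le\|x\|_p$. Hence
$\cH(R,\eps)\le\cH(\tilde R,\eps)$, where $\tilde R:l_p^N\to l_q^N$ is the
matrix $(W_{z'}U_z\chi_{\{z\le z'\}})$ padded with zeros. Let $\Delta_k$ be
the largest modulus of its minors of order $k$, with $\Delta_0=1$.

Let $\square=[-1,1]^N$. By comparison of volumes, $B_p^N$ is covered by
$C^N$ translates of $N^{-1/p}\square$. Also
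$\eps B_q^N\supset\eps N^{-1/q}\square$. For any matrix $R_1$, the set
$R_1\square$ is covered by at most
$2^N\vol(R_1\square+\square)/\vol\square$ translates of $\square$. By the
formula for the volume of a zonotope, this ratio of volumes is the sum of
the moduli of all minors of $R_1$, including the empty one. There are at
most $4^N$ of them. Taking $R_1=\tilde R/(N^s\eps)$, we get
\begin{equation}\label{zon}
2^{\cH(R,\eps)}\le C^m\max_k\Delta_kt^{-k}.
\end{equation}

A \emph{system} is a family of pairwise disjoint segments $[z_i,z_i']$
with $z_i\le z_i'$ in $Z$. Given its sets of initial and final vertices, a
system is unique: each $z_i'$ is joined to the nearest initial vertex not
exceeding it. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, each
nonzero minor of $\tilde R$ equals $\pm\prod U_{z_i}W_{z_i'}$ for some
system. Fix a system $[z_i,z_i']$, $1\le i\le l$, possibly empty, that
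maximizes
$$
\Theta=\prod_i\frac{U_{z_i}W_{z_i'}}{72t}.
$$
Then $\Delta_kt^{-k}\le72^N\Theta$ for all $k$. If $z_j^*=z_i'$, the two
segments can be replaced by $[z_i,z_j']$. By maximality,
\begin{equation}\label{exch}
U_{z_j}W_{z_i'}\ge72t\qquad\text{whenever }z_j^*=z_i'.
\end{equation}

{\bf Step 4. From the system to disjoint subtrees.}
Let $y_i$ be the first vertex of $J_{z_i}$ such that the part of $J_{z_i}$
up to and including $y_i$ has $U\ge U_{z_i}/2$. Then also
$U([y_i,z_i])\ge U_{z_i}/2$. The paths $[y_i,z_i']$ are pairwise disjoint.

Since $\Theta\ge1$, we have $W_{z_i'}>0$, so $z_i'=c=c_E$ for some piece
$E$. Put $V_i=E\cap T_c$, and suppose that another path $[y_j,z_j']$ meets
$V_i$. Then $E$ is a component of $T\setminus Z_1$ with a unique exit
$\zeta\in Z_1$. All vertices of $Z$ greater than $c$ lie in $T_\zeta$.
Hence $\zeta^*=c$, and $J_\zeta$ is the only $J_z$ that meets
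$V_i\setminus\{c\}$. The segment $[z_j,z_j']$ contains $\zeta$ but not $c$,
so $z_j=\zeta$. In particular, $j$ is unique.

Apply \eqref{blk} to a unit vector supported on $(c,y_j]$ that is extremal
in H\"older's inequality. This gives $U((c,y_j])\,W(E\cap T_{y_j})\le9t$.
By \eqref{exch},
$$
W(E\cap T_{y_j})\le18t/U_{z_j}\le W(E)/4.
$$
In this case we remove $T_{y_j}$ from $V_i$.

Now in all cases $V_i$ is a subtree with root $z_i'$, and
$W(V_i)\ge W_{z_i'}/4$. The subtrees $D_i=[y_i,z_i']\cup V_i$ are pairwise
disjoint, and
$$
\|S_{D_i}\|\ge U([y_i,z_i])\,W(V_i)\ge U_{z_i}W_{z_i'}/8.
$$
Since $l\le12m$, we obtain
$\Theta\le\Pi_lt^{-l}\le2^{V(\eps)}(l/m)^{sl}\le C^m2^{V(\eps)}$. By
\eqref{zon}, $\cH(R,\eps)\le V(\eps)+Cm$. Together with Step 2, this proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
The right-hand side of \eqref{form} is at most $\eps$ if and only if
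$V(\eps)+m(\eps)\le n$. So it suffices to prove that
\begin{equation}\label{two}
\cH(C\eps)+1\le V(\eps)+m(\eps)\le\cH(\eps/C)+1,\qquad\eps>0.
\end{equation}
By Lemma \ref{L3}, $V(\eps)+m(\eps)\le\cH(\eps/C)+m(\eps/C)$. If
$\eps/C\ge\|S\|$, then $m(\eps/C)=1$. Otherwise we apply Lemma \ref{L4}
with $B=1$. This gives the right inequality.

Let $C_1$ be the constant in Lemma \ref{L5}. Take $B=C_1(C_1+1)$, the
corresponding $L$ from Lemma \ref{L4}, and $\eps'=LC_1\eps$. If
$\eps'\ge\|S\|$, then $\cH(\eps')=0$ and the left inequality is clear. Let
$\eps'<\|S\|$. If $m(\eps)\ge(C_1+1)m(\eps')$, Lemma \ref{L5} gives
$$
\cH(C_1\eps')+1\le V(\eps')+(C_1+1)m(\eps')\le V(\eps)+m(\eps).
$$
Otherwise Lemmas \ref{L4} and \ref{L5} give
$$
\cH(\eps')\le\cH(C_1\eps)-Bm(\eps')\le V(\eps)+C_1m(\eps)-Bm(\eps')\le V(\eps).
$$
In both cases the left inequality in \eqref{two} follows.
\end{proof}

In the next statements the tree may be infinite.

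\begin{Cor}
If $0<\tau_n\le c\,\tau_{2n}$ for all $n$, then $e_n(S)\asymp\tau_n$, with
constants depending on $p$, $q$, $c$ and $\|S\|/\tau_1$.
\end{Cor}

\begin{proof}
The lower estimate follows from \eqref{form}. For the upper one, apply
\eqref{carl} to the trees $T^N$ and pass to the limit.
\end{proof}

\begin{Rem}
Theorem \ref{main} is sharp for every summation operator. For a finite
tree and $\eps<\|S\|$ we have $m(\eps)=\#\{m\ge0:\tau_m>\eps\}$, where
$\tau_0=\|S\|$. Iterating Lemma \ref{L4} with $B=1$ gives
$$
\cH(S,\eps/L)\ge\frac1{\log L}\sum_{m\ge0}\log_+\frac{\tau_m}\eps,
$$
which is the reverse of \eqref{H}. Infinite trees follow by exhaustion.
\end{Rem}

\begin{Rem}
By the proof of \eqref{blk}, $A(D)$ is within a factor $9$ of the norm of
$x\mapsto w(F_x-F_x(c_D))$ on $D$. Up to signs, this is a summation
operator on $D$ rooted at $c_D$. So for $1<p<q<\infty$, Theorem \ref{C}
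expresses every quantity in \eqref{form} directly through the weights.
\end{Rem}

\begin{Rem}
Theorem \ref{sum} includes all diagonal operators. Given
$\lambda_1\ge\lambda_2\ge\dots\ge0$, take a path with zero weights and hang
on its $i$-th vertex a leaf with $u=\lambda_i$, $w=1$. Let $p\le q$, and let
$i$ be the first of these leaves in a subtree $D$. Then
$\|S_D\|=\lambda_i$. Moreover, $\lambda_i/2\le A(D)\le\lambda_i$ if $D$
contains at least two of the leaves, and $A(D)=0$ otherwise. Hence
\eqref{form} holds with $\Pi_k=\lambda_1\cdots\lambda_k$ and
$\sigma_k=\lambda_{2k-1}$, without any regularity condition on $(\lambda_k)$.
\end{Rem}

\end{document}
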